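\documentclass[11pt]{article}

\usepackage[margin=1in,footskip=0.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\intercal}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mK}{\mathbf{K}}
\newcommand{\mM}{\mathbf{M}}
\newcommand{\mQ}{\mathbf{Q}}
\newcommand{\mU}{\mathbf{U}}
\newcommand{\mY}{\mathbf{Y}}
\newcommand{\mZ}{\mathbf{Z}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

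\title{A Short Proof That Single Vector Krylov Methods\\ Find Near-Optimal Low-Rank Approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meyer, Musco, and Musco proved that Krylov iteration from one Gaussian vector finds a $(1+\eps)$-optimal rank $k$ approximation, in both the spectral and Frobenius norms, after $\tilde O(k/\sqrt{\eps})$ iterations. The gaps between the top $k$ singular values enter only through a logarithm. Their proof reduces the problem to the gap-independent theory of block Krylov methods, which carries much of the difficulty.

We prove the same theorem in under two pages, without any result on block methods. One test vector shows that the $i^\text{th}$ Ritz value approximates $\sigma_i^2$ to within $\eps\sigma_{2k+1-i}^2$, which is stronger than the known bound of $\eps\sigma_{k+1}^2$. Each Ritz value is thus charged to a different singular value in the tail, and the Frobenius norm guarantee follows by summing over $i$. The spectral norm guarantee follows from the same estimate and Ky Fan's inequality.
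\end{abstract}

\section{Introduction}
\label{sec:intro}

Given $\mA\in\R^{n\times d}$ and a target rank $k$, the low-rank approximation problem asks for $\mQ\in\R^{n\times k}$ with orthonormal columns such that $\mQ\mQ^\T\mA$ is almost as close to $\mA$ as the truncated singular value decomposition $\mA_k$ is. Standard software often solves it with a variant of Algorithm~\ref{alg:svk}, which grows a Krylov subspace from one random vector and keeps the $k$ best directions in that subspace. We study this algorithm in exact arithmetic.

\begin{algorithm}[h]
\caption{Single Vector Krylov Iteration}
\label{alg:svk}
{\bfseries input}: $\mA\in\R^{n\times d}$, rank $k\le n$, starting vector $\vx\in\R^n$, iteration count $t$.\\
{\bfseries output}: $\mQ\in\R^{n\times k}$ with orthonormal columns.
\begin{algorithmic}[1]
\STATE Let $\mZ$ be an orthonormal basis for the span of $\mK=[\,\vx,\ (\mA\mA^\T)\vx,\ \ldots,\ (\mA\mA^\T)^t\vx\,]$.
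\STATE Let $\mY$ hold the $k$ leading eigenvectors of $\mZ^\T\mA\mA^\T\mZ$, by decreasing eigenvalue.
\STATE {\bfseries return} $\mQ=\mZ\mY$.
\end{algorithmic}
\end{algorithm}

\subsection{The reduction to block methods}

Meyer, Musco, and Musco \cite{MMM24} showed that Algorithm~\ref{alg:svk} needs essentially no more matrix-vector products than the best bounds for block Krylov methods allow. Their proof has three layers. First, the first $k$ columns of $\mK$ are treated as the starting block of a block method. Second, Lagrange interpolation shows that this block is not too close to orthogonal to any direction in the top singular subspace. Third, the block Krylov theorem of Musco and Musco \cite{MM15} is extended to such starting blocks and applied.

The third layer is the heavy one. It applies a sketching bound to polynomials in $\mA$, and again after removing the singular values just below $\sigma_k$ from $\mA$. It then transfers these bounds back to $\mA$, and tracks how much of the computed subspace lies along the removed directions. See \cite[Lemma~9]{MM15} and \cite[Appendix~F]{MMM24}.

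\subsection{Main contribution: a direct proof}

We ask:
\begin{quote}
\textit{Can the single vector method be analyzed on its own, with less work than a block method?}
\end{quote}
It can. We give a self-contained proof of the main theorem of \cite{MMM24}, with explicit constants and a sharper singular value guarantee. Logarithms are base $2$, and $\sigma_j=0$ for $j>\min(n,d)$.

\begin{theorem}
\label{thm:main}
Let $\mA\in\R^{n\times d}$ have singular values $\sigma_1\ge\sigma_2\ge\cdots$, and suppose that $g_{min}=\min_{1\le j<k}\frac{\sigma_j-\sigma_{j+1}}{\sigma_j}$ is positive (set $g_{min}=1$ if $k=1$). Fix $\eps,\delta\in(0,1)$, and run Algorithm~\ref{alg:svk} from $\vx\sim\cN(\mathbf 0,\mI)$ for
\[
t\ \ge\ 2k+\frac{2k}{\sqrt\eps}\log\Big(\frac1{g_{min}}\Big)+\frac{3}{\sqrt\eps}\log\Big(\frac{2n}{\eps\delta}\Big)
\]
iterations. With probability at least $1-\delta$, the output $\mQ=[\vq_1,\ldots,\vq_k]$ satisfies
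\begin{equation}
\label{eq:norms}
\norm{\mA-\mQ\mQ^\T\mA}_\xi\le(1+\eps)\norm{\mA-\mA_k}_\xi\qquad\text{for both }\xi=2\text{ and }\xi=F,
\end{equation}
and, for every $i\le k$,
\begin{equation}
\label{eq:pervec}
0\ \le\ \sigma_i^2-\vq_i^\T\mA\mA^\T\vq_i\ \le\ \eps\,\sigma_{2k+1-i}^2\ \le\ \eps\,\sigma_{k+1}^2 .
\end{equation}
\end{theorem}

\noindent\textbf{Remark.}
The iteration count matches the bound $O\big(\frac{k}{\sqrt\eps}\log\frac1{g_{min}}+\frac1{\sqrt\eps}\log\frac{n}{\eps\delta}\big)$ of \cite[Theorem~1]{MMM24}. The leading $2k$ is absorbed by the next term whenever $g_{min}\le\frac12$. When $g_{min}$ is close to $1$, an additive term of order $k$ is implicit in \cite{MMM24} as well: the algorithm cannot return $k$ columns unless $t\ge k-1$, and the proof there also spends $k$ extra iterations.

\medskip

The index $2k+1-i$ in \eqref{eq:pervec} is the source of the simplification. Summing the usual bound $\eps\sigma_{k+1}^2$ over $i$ gives $k\eps\sigma_{k+1}^2$, which can be $k$ times too large for the Frobenius norm guarantee. Summing our bound gives $\eps(\sigma_{k+1}^2+\cdots+\sigma_{2k}^2)$, which is at most $\eps\norm{\mA-\mA_k}_F^2$. The Frobenius norm therefore needs no analysis of its own, and we never have to estimate an angle between subspaces.

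\subsection{Results and Paper Organization}

Section~\ref{sec:notation} fixes notation and lists the three textbook facts we use. Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}, which rests on one estimate for one Ritz value (Theorem~\ref{thm:ritz}).

\medskip
\noindent\textbf{Spectral decay, Section~\ref{sec:decay}.}
The same estimate, with different parameters, gives the faster rate of \cite{MMM24} for matrices with a gap between $\sigma_k$ and $\sigma_{\ell+1}$. It needs only the top $k+1$ singular values to be separated, where \cite{MMM24} separate the top $\ell$.

\subsection{Related Work}

The theorem is due to \cite{MMM24}, and the form of its three guarantees to \cite{MM15}. Later work extends it to other block sizes. Chen, Epperly, Meyer, Musco, and Rao \cite{CEMMR26} control the simulated starting block through the least singular value of a square Krylov matrix, which brings a condition number into the logarithm. They then import the same block Krylov theorem. Shao \cite{Shao25} gives a structural bound for small blocks that recovers the single vector convergence bound as a special case. For large blocks, Liberty \cite{Liberty16} gives a short gap-independent analysis of simultaneous iteration, and Tropp and Webber \cite{TW23} give explicit bounds for block Krylov iteration. Neither treats a single starting vector with $k>1$.

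Most of our ingredients are classical. Bounding a Ritz value with a Chebyshev polynomial, multiplied by factors that vanish at unwanted eigenvalues, goes back to Kaniel, Paige, and Saad \cite{Kaniel66,Paige71,Saad80}. Placing such roots \emph{below} the wanted eigenvalue is the usual explanation of superlinear convergence \cite{SV87}; see also \cite{YGL18}. Gap-independent bounds for the top Ritz value are due to Kuczy\'nski and Wo\'zniakowski \cite{KW92}, and Urschel \cite{Urschel21} treats the other Ritz values under assumptions on the gaps. Our bound on the Lagrange factors is essentially that of \cite{MMM24}. Our spectral norm step is Gu's passage from additive Frobenius error to spectral error \cite{Gu15}, applied to the well-separated singular values as in \cite{MM15}. Charging the Frobenius error to the tail also appears, in other forms, in \cite{MM15,BCW22}.

What we believe is new is the observation that the $i^\text{th}$ Ritz value can be freed from all eigenvalues up to index $2k-i$ using only the gaps in $g_{min}$. This yields \eqref{eq:pervec} and makes the block theory unnecessary.

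\section{Notation}
\label{sec:notation}

Let $\mM=\mA\mA^\T$, with eigenvalues $\lambda_j=\sigma_j^2$. By our convention, $\lambda_j=0$ for $j>n$. The span of $\mK$ is $\cK=\{p(\mM)\vx:\deg p\le t\}$. The \emph{Ritz values} $\theta_1\ge\theta_2\ge\cdots$ are the eigenvalues of $\mZ^\T\mM\mZ$, so $\theta_i=\vq_i^\T\mM\vq_i$ for $i\le k$. We use the following facts; see \cite{Bhatia97} for the first two.

\medskip
\noindent\textbf{Rayleigh--Ritz.} For $i\le k$ we have $0\le\theta_i\le\lambda_i$. If $\vw\in\cK$ is orthogonal to $\vq_1,\ldots,\vq_{i-1}$, then $\vw^\T\mM\vw\le\theta_i\norm{\vw}_2^2$.

\medskip
\noindent\textbf{Ky Fan's inequality.} If $\vv_1,\ldots,\vv_m$ are orthonormal, then $\sum_{j\le m}\vv_j^\T\mM\vv_j\le\sum_{j\le m}\lambda_j$.

\medskip
\noindent\textbf{Chebyshev polynomials.} The degree $D$ Chebyshev polynomial satisfies $|T_D|\le1$ on $[-1,1]$ and $T_D(y)\ge\frac12(y+\sqrt{y^2-1})^D$ for $y\ge1$. Since $1+a\ge2^a$ on $[0,1]$,
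\begin{equation}
\label{eq:cheb}
T_D(1+\gamma)\ \ge\ \tfrac12(1+\sqrt\gamma)^D\ \ge\ \tfrac12\,2^{D\sqrt\gamma}\qquad\text{for }\gamma\in(0,1].
\end{equation}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1}}
\label{sec:proof}

For an orthogonal $\mU$, replacing $\mA$ and $\vx$ by $\mU^\T\mA$ and $\mU^\T\vx$ changes neither the errors nor the law of $\vx$. So we assume that $\mM=\diag(\lambda_1,\ldots,\lambda_n)$. We also assume throughout that $g_{min}>0$ and $t\ge k$. The top left $k\times k$ block of $\mK$ is then $\diag(x_1,\ldots,x_k)$ times a Vandermonde matrix with distinct nodes. Hence $\dim\cK\ge k$ almost surely, and the algorithm is well defined.

\subsection{One test vector per Ritz value}

To bound $\theta_i$ from below, we exhibit a vector in $\cK$ that is orthogonal to $\vq_1,\ldots,\vq_{i-1}$ and has a large Rayleigh quotient. Interpolation lets us prescribe its first $s$ coordinates. We use the first $i$ of them to meet the orthogonality conditions and set the others to zero. A later coordinate is harmful only if its eigenvalue is below $\theta_i$. All harmful eigenvalues are therefore at most $\min(\theta_i,\lambda_{s+1})$. If this number is well below $\lambda_i$, a Chebyshev polynomial suppresses them. If it is not, then $\theta_i$ is already close to $\lambda_i$.

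\subsection{Main Technical Analysis}

\begin{theorem}
\label{thm:ritz}
Fix $\eps,\delta\in(0,1)$. With probability at least $1-\delta$, the following holds simultaneously for all integers $1\le i\le k\le s$ and all $g,\gamma\in(0,1]$ with $t\ge s+\frac1{\sqrt\gamma}\big(s\log\frac1g+3\log\frac{2n}{\eps\delta}\big)$. If
\begin{align}
&|\lambda_j-\lambda_l|\ge g\max(\lambda_j,\lambda_l)\quad\text{for all }j\le i\text{ and }l\le s\text{ with }j\ne l,\quad\text{and}\label{eq:gap}\\
&\lambda_i\ge(1+\gamma)\min(\theta_i,\lambda_{s+1}),\label{eq:far}
\end{align}
then $\lambda_i-\theta_i\le\frac{\eps}{k}\lambda_{s+1}$.
\end{theorem}

Randomness enters only through the next lemma.

\begin{lemma}
\label{lem:gauss}
With probability at least $1-\delta$, the quantity $R=\norm{\vx}_2^2\sum_{j\le k}x_j^{-2}$ is at most $8n^4/\delta^3$.
\end{lemma}
\begin{proof}
By Markov's inequality, $\Pr[\norm{\vx}_2^2>2n/\delta]\le\delta/2$. The Gaussian density is below $\frac12$, so $\Pr[|x_j|<\frac{\delta}{2k}]\le\frac{\delta}{2k}$ for each $j\le k$. If none of these events occurs, then $R\le\frac{2n}{\delta}\cdot\frac{4k^3}{\delta^2}\le\frac{8n^4}{\delta^3}$.
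\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ritz}]
Assume the bound of Lemma~\ref{lem:gauss}. If $\lambda_i=0$ there is nothing to prove, so let $\lambda_i>0$. For $j\le i$, define the degree $t$ polynomial
\[
p_j(\lambda)=\frac{\lambda}{\lambda_j}\cdot\frac{T_{t-s}\big((1+\gamma)\lambda/\lambda_j\big)}{T_{t-s}(1+\gamma)}\cdot\prod_{l\le s,\ l\ne j}\frac{\lambda-\lambda_l}{\lambda_j-\lambda_l}.
\]
The denominators are nonzero by \eqref{eq:gap}. We have $p_j(\lambda_j)=1$, and $p_j(\lambda_l)=0$ for every other $l\le s$. Hence, for any $\vc\in\R^i$, the vector
\[
\vw=\sum_{j\le i}\frac{c_j}{x_j}\,p_j(\mM)\vx\ \in\ \cK
\]
has coordinates $w_j=c_j$ for $j\le i$ and $w_l=0$ for $i<l\le\min(s,n)$. Orthogonality of $\vw$ to $\vq_1,\ldots,\vq_{i-1}$ imposes $i-1$ linear conditions on $\vc$, so we can choose a unit vector $\vc$ that meets them. By Rayleigh--Ritz,
\[
0\ \ge\ \vw^\T(\mM-\theta_i\mI)\vw\ =\ \sum_{j\le i}(\lambda_j-\theta_i)c_j^2+\sum_{s<r\le n}(\lambda_r-\theta_i)w_r^2 .
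\]
The first sum is at least $\lambda_i-\theta_i$. In the second, only the indices in $J=\{r:s<r\le n,\ \lambda_r<\theta_i\}$ can give negative terms. So
\begin{equation}
\label{eq:key}
\lambda_i-\theta_i\ \le\ \theta_i\sum_{r\in J}w_r^2 .
\end{equation}

Fix $r\in J$ and $j\le i$. We bound the three factors of $p_j(\lambda_r)$ in turn. The first is at most $\lambda_{s+1}/\lambda_i$. By \eqref{eq:far}, $(1+\gamma)\lambda_r\le(1+\gamma)\min(\theta_i,\lambda_{s+1})\le\lambda_j$, so the numerator of the second has absolute value at most $1$. In the third, $|\lambda_r-\lambda_l|\le\lambda_l$ because $0\le\lambda_r\le\lambda_l$, so by \eqref{eq:gap} each ratio has absolute value at most $1/g$. Thus
\[
|p_j(\lambda_r)|\le\eta\,\frac{\lambda_{s+1}}{\lambda_i},\qquad\text{where}\qquad\eta=\frac{g^{-s}}{T_{t-s}(1+\gamma)}\le\frac14\Big(\frac{\eps\delta}{n}\Big)^3
\]
by \eqref{eq:cheb} and the assumption on $t$. By Cauchy--Schwarz, $w_r^2\le x_r^2\sum_{j\le i}p_j(\lambda_r)^2/x_j^2$. Substituting into \eqref{eq:key}, and using $\theta_i\le\lambda_i$ and $\lambda_{s+1}\le\lambda_i$, we get
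\[
\lambda_i-\theta_i\ \le\ \theta_i\,\eta^2R\,\frac{\lambda_{s+1}^2}{\lambda_i^2}\ \le\ \eta^2R\,\lambda_{s+1}\ \le\ \frac{\eps^6\delta^3}{2n^2}\,\lambda_{s+1}\ \le\ \frac{\eps}{k}\,\lambda_{s+1}.\qedhere
\]
\end{proof}

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1}}
\label{sec:finish}

\begin{proof}
For each $i\le k$, we apply Theorem~\ref{thm:ritz} with
\[
s=2k-i,\qquad g=g_{min},\qquad\gamma=\eps .
\]
Since $s\le2k$, the number of iterations is large enough. To check \eqref{eq:gap}, take distinct $j\le i$ and $l\le2k-i$. Then $j+l\le2k$, so $a=\min(j,l)$ is less than $k$, and
\begin{equation}
\label{eq:gapcheck}
|\lambda_j-\lambda_l|\ \ge\ \sigma_a^2-\sigma_{a+1}^2\ \ge\ (\sigma_a-\sigma_{a+1})\sigma_a\ \ge\ g\lambda_a\ =\ g\max(\lambda_j,\lambda_l).
\end{equation}
Write $\mu_i=\min(\theta_i,\lambda_{2k+1-i})$. With probability at least $1-\delta$, for all $i\le k$,
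\begin{equation}
\label{eq:implication}
\lambda_i\ge(1+\eps)\mu_i\qquad\Longrightarrow\qquad\lambda_i-\theta_i\le\tfrac{\eps}{k}\,\lambda_{2k+1-i}.
\end{equation}
We derive all three guarantees from \eqref{eq:implication}.

\medskip
\noindent\textbf{Singular values.}
If $\lambda_i\ge(1+\eps)\mu_i$, then \eqref{eq:implication} gives \eqref{eq:pervec}. Otherwise $\lambda_i-\theta_i\le\lambda_i-\mu_i<\eps\mu_i\le\eps\lambda_{2k+1-i}$, and \eqref{eq:pervec} holds again.

\medskip
\noindent\textbf{Frobenius norm.}
Since $\norm{\mA-\mQ\mQ^\T\mA}_F^2=\tr\mM-\sum_{i\le k}\theta_i$, summing \eqref{eq:pervec} gives
\begin{equation}
\label{eq:frob}
\norm{\mA-\mQ\mQ^\T\mA}_F^2-\norm{\mA-\mA_k}_F^2\ =\ \sum_{i\le k}(\lambda_i-\theta_i)\ \le\ \eps\sum_{j=k+1}^{2k}\lambda_j\ \le\ \eps\norm{\mA-\mA_k}_F^2 .
\end{equation}

\medskip
\noindent\textbf{Spectral norm.}
If $k=n$ the error is zero. Otherwise $\norm{\mA-\mQ\mQ^\T\mA}_2^2=\vv^\T\mM\vv$ for some unit vector $\vv$ orthogonal to the columns of $\mQ$. For any $m\le k$, Ky Fan's inequality for $\vq_1,\ldots,\vq_m,\vv$ gives
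\begin{equation}
\label{eq:spec}
\norm{\mA-\mQ\mQ^\T\mA}_2^2\ \le\ \lambda_{m+1}+\sum_{i\le m}(\lambda_i-\theta_i).
\end{equation}
Let $m$ be the number of indices $i\le k$ with $\lambda_i\ge(1+\eps)\lambda_{k+1}$, so that $\lambda_{m+1}\le(1+\eps)\lambda_{k+1}$. Since $\mu_i\le\lambda_{k+1}$, \eqref{eq:implication} applies to every $i\le m$ and bounds each summand by $\frac\eps k\lambda_{k+1}$. The right side of \eqref{eq:spec} is therefore at most $(1+2\eps)\lambda_{k+1}\le(1+\eps)^2\norm{\mA-\mA_k}_2^2$.
\end{proof}

\section{An Additional Application: Spectral Decay}
\label{sec:decay}

When the spectrum drops between $\sigma_k$ and $\sigma_{\ell+1}$, \cite[Section~4.1]{MMM24} replace $1/\sqrt\eps$ by the inverse square root of that relative drop. Their bound depends on the smallest gap among the top $\ell$ singular values. Condition \eqref{eq:gap} never compares two eigenvalues that both come after $\lambda_k$, so our version allows ties among $\sigma_{k+1},\ldots,\sigma_\ell$.

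\begin{theorem}
\label{thm:decay}
Fix $\ell\ge k$ and $\eps,\delta\in(0,1)$. Suppose that $g_{k\to\ell}=\frac{\sigma_k-\sigma_{\ell+1}}{\sigma_k}$ and $g=\min_{j\le\min(k,\ell-1)}\frac{\sigma_j-\sigma_{j+1}}{\sigma_j}$ are positive (set $g=1$ if $\ell=1$). Run Algorithm~\ref{alg:svk} from $\vx\sim\cN(\mathbf 0,\mI)$ for
\[
t\ \ge\ \ell+\frac{\ell}{\sqrt{g_{k\to\ell}}}\log\Big(\frac1g\Big)+\frac{3}{\sqrt{g_{k\to\ell}}}\log\Big(\frac{2n}{\eps\delta}\Big)
\]
iterations. With probability at least $1-\delta$, \eqref{eq:norms} holds and $0\le\sigma_i^2-\vq_i^\T\mA\mA^\T\vq_i\le\frac\eps k\sigma_{\ell+1}^2$ for all $i\le k$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:ritz} with $s=\ell$ and $\gamma=g_{k\to\ell}$. Distinct $j\le k$ and $l\le\ell$ have $\min(j,l)\le\min(k,\ell-1)$, so \eqref{eq:gap} follows as in \eqref{eq:gapcheck}. Condition \eqref{eq:far} holds for all $i\le k$, because $(1+\gamma)\lambda_{\ell+1}=(1+\gamma)(1-\gamma)^2\lambda_k\le\lambda_i$. This proves the singular value bound. Summing it gives $\sum_{i\le k}(\lambda_i-\theta_i)\le\eps\lambda_{k+1}$. Both norm bounds now follow, from the identity in \eqref{eq:frob} and from \eqref{eq:spec} with $m=k$.
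\end{proof}

\end{document}
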